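\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Elo}{E_{\mathrm{lo}}}
\DeclareMathOperator{\LO}{LO}
\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Solvability and the space of left-orderings]{Solvability and the Borel structure of the space of left-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of left-orderings of a countable group $G$, taken modulo conjugacy, is a standard Borel space only if $G$ is solvable. For finitely generated groups we give a necessary and sufficient condition, which is purely algebraic when $G$ is bi-orderable. We also show that the conjugacy relation is universal whenever $G$ has a relatively convex nonabelian free subgroup, and we construct continuum many groups whose conjugacy relations are pairwise incomparable under Borel reducibility. These results strengthen the two main theorems of Calderoni and Clay and solve their problem on intermediate complexity.
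\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-ordering} of a group $G$ is a strict total order that is preserved by left multiplication. It is a \emph{bi-ordering} if right multiplication preserves it too. We identify a left-ordering with its \emph{positive cone} $P=\{g: g>1\}$. All groups whose orderings we study are countable, so the set $\LO(G)\subseteq 2^G$ of positive cones is compact and metrizable. The group $G$ acts on it by $g\cdot P=gPg^{-1}$, and $\Elo(G)$ denotes the orbit equivalence relation. The quotient Borel space $\LO(G)/G$ is standard exactly when $\Elo(G)$ is \emph{smooth}, that is, when the orbits are the fibers of a Borel map to $\RR$.

Deroin, Navas, and Rivas \cite{DNR} asked whether $\LO(G)/G$ can be nonstandard. Calderoni and Clay \cite[Theorem~1.1]{CC22} proved that it is nonstandard whenever $G$ is not locally indicable, and observed that the same holds whenever $G$ is not virtually bi-orderable. Further groups have since been treated one class at a time. These include noncyclic knot groups and $\ZZ\wr\ZZ$ \cite{CC23}, Thompson's group $F$, the groups $\mathrm{BS}(1,n)$ with $n\geq 2$, and the groups with infinitely many left-orderings one of which is isolated \cite{CC24}. In the other direction, $\Elo(G)$ is smooth if $G$ is virtually abelian \cite{CC23}. Molina Tauc\'an \cite{Mol} proved that it is smooth if $G$ is finitely generated and nilpotent with central cyclic commutator subgroup, and found nilpotent groups for which it is not.

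Our main result says that smoothness never occurs outside the class of solvable groups. Recall that a left-ordering is \emph{Conradian} if for all $f,g>1$ there is $n\geq 1$ with $fg^n>g$.

\begin{theorem}\label{thm:solvable}
If $G$ is left-orderable but not solvable, then $\LO(G)/G$ is not standard. More precisely, if $\LO(G)/G$ is standard, then $G$ has a finite subnormal series with torsion-free abelian factors, and every left-ordering of $G$ is Conradian.
\end{theorem}

Either of the last two conclusions implies local indicability, so this contains \cite[Theorem~1.1]{CC22}. It applies to Thompson's group $F$ and to every left-orderable group containing a nonabelian free group. No bound on the derived length is possible (Example~\ref{ex:length}).

For finitely generated groups we obtain a full criterion. A subgroup is \emph{relatively convex} if it is convex for some left-ordering. By a \emph{section} of $G$ we mean a left-orderable quotient $D/C$ of a relatively convex subgroup $D$. Its \emph{normalizer} is $N_G(D)\cap N_G(C)$. The \emph{rank} of an abelian group $V$ is $\dim (V\otimes\QQ)$.

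\begin{theorem}\label{thm:fg}
Let $G$ be finitely generated and left-orderable. Then $\LO(G)/G$ is standard if and only if:
\begin{enumerate}
\item $G$ is solvable of finite Hirsch length;
\item every left-ordering of $G$ is Conradian; and
\item for each abelian section $V$ of $G$, the normalizer of $V$ has discrete orbits on the space of Archimedean orderings of $V$.
\end{enumerate}
\end{theorem}

Given (i), condition (iii) concerns groups of rational matrices acting on subsets of finite-dimensional spheres. In the bi-orderable case, which includes all torsion-free nilpotent groups, it can be made explicit. We write $\gamma_k(H)$ for the lower central series of $H$.

\begin{theorem}\label{thm:bo}
Let $G$ be finitely generated and bi-orderable. Then $\LO(G)/G$ is standard if and only if $G$ is nilpotent and $\gamma_k(H)/\gamma_{k+1}(H)$ has rank at most one for all $H\leq G$ and $k\geq 2$.
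\end{theorem}

Nonsmooth relations are compared by Borel reducibility. One writes $E\leq_B F$ if there is a Borel map $f$ with $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$. A countable Borel equivalence relation is \emph{universal} if all others reduce to it. It is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes, and \emph{intermediate} if it is neither hyperfinite nor universal. See \cite{JKL} for background.

The second main theorem of \cite{CC22} is that $\Elo(\FF_n)$ is universal for $n\geq2$. This passes to bi-orderable groups with a nonabelian free quotient, and to groups containing $\FF_n$ as a relatively convex subgroup satisfying a malnormality condition \cite[Section~3]{CC22}. The latter criterion was used in \cite{CC23} to treat all free products. We show that malnormality is unnecessary.

\begin{theorem}\label{thm:universal}
Suppose that a left-orderable group $G$ has a relatively convex subgroup which is bi-orderable and maps onto $\FF_2$. Then $\Elo(G)$ is universal. In particular, this holds if $G$ has a relatively convex nonabelian free subgroup.
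\end{theorem}

The braid groups $B_n$ with $n\geq 3$ and the groups of nontrivial fibered knots are examples.

Finally, \cite{CC22} ends with the problem of finding $G$ such that $\Elo(G)$ is intermediate. To our knowledge, every relation $\Elo(G)$ whose complexity has been determined is hyperfinite or universal; see \cite{CC24,HLR,Mol}. The closest result we know is due to Poulin \cite{Pou}, who showed that the action of $\mathrm{GL}_n(\ZZ)$ on the Archimedean orderings of $\ZZ^n$ is not hyperfinite for $n\geq3$.

\begin{theorem}\label{thm:intermediate}
There is a $3$-generated left-orderable group $G$ such that $\Elo(G)$ is treeable and intermediate. Moreover, there are continuum many left-orderable groups whose conjugacy relations are intermediate and pairwise incomparable under $\leq_B$.
\end{theorem}

\section{Obstructions to smoothness}

We first collect some standard facts about orderings; see \cite{ADS,BR,DNR}. Our convention is $[g,h]=ghg^{-1}h^{-1}$.

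If $C$ is convex for $P\in\LO(G)$, then $P\setminus C$ is invariant under conjugation by $C$. Moreover, for each $R\in\LO(C)$ the set $(P\setminus C)\cup R$ is a positive cone for which $C$ is convex. The relatively convex subgroups of a left-orderable group are the point stabilizers of its order-preserving actions on linearly ordered sets. Hence relative convexity is transitive and closed under intersections, and centralizers in bi-orderable groups are relatively convex. A normal subgroup is relatively convex if and only if the quotient is left-orderable. A section of a section is therefore a section.

The convex subgroups of a left-ordering form a chain. Each $x\neq1$ lies in $D\setminus C$ for a unique pair $C<D$ of consecutive convex subgroups, called the \emph{jump} of $x$. If the ordering is Conradian, and in particular if it is a bi-ordering, then $C$ is normal in $D$ and $D/C$ is order-isomorphic to a subgroup of $\RR$ \cite{Con}. An order-preserving isomorphism between subgroups of $\RR$ is multiplication by a positive number.

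The \emph{isolator} of a subgroup $H$ is the set of elements having a positive power in $H$. In a locally nilpotent group it is a subgroup. We use the basic properties of isolators and of the Mal'cev correspondence as in \cite[Chapter~2]{LR}.

We call an action smooth if its orbit equivalence relation is. Smoothness passes to Borel subrelations and to Borel subsets, and an action is smooth if its restriction to a subgroup of finite index is. We also need the following.

\begin{proposition}\label{prop:dst}
Let a countable group act by homeomorphisms on a nonempty Polish space $X$.
\begin{enumerate}
\item The action is smooth if and only if every orbit is discrete \cite[Section~2]{CC24}.
\item If the action is smooth and $X$ is compact, there is a finite orbit \cite[Proposition~2.4]{CC22}.
\end{enumerate}
\end{proposition}

\begin{definition}
A left-orderable group $G$ is \emph{tame} if $\Elo(G)$ is smooth.
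\end{definition}

Relatively convex subgroups of tame groups are tame \cite{CC24}. We need a stronger form of this.

\begin{lemma}\label{lem:section}
Let $G$ be tame and let $D/C$ be a section of $G$. Then every subgroup $H$ of its normalizer acts smoothly on $\LO(D/C)$. In particular, $D/C$ is tame.
\end{lemma}

\begin{proof}
The cones for which both $C$ and $D$ are convex form a nonempty closed $H$-invariant subset of $\LO(G)$. By Proposition~\ref{prop:dst}, one such cone $P$ is fixed by a subgroup $H_0$ of finite index in $H$. Let $\pi\colon D\to D/C$ be the projection. Then
\[
R\mapsto (P\setminus D)\cup\pi^{-1}(R)\cup(P\cap C)
\]
is a continuous $H_0$-equivariant injection of $\LO(D/C)$ into $\LO(G)$. So $H_0$ acts smoothly on $\LO(D/C)$, and hence so does $H$.
\end{proof}

The next lemma uses the sign changes of \cite[Proposition~4.2]{CC22}.

\begin{lemma}\label{lem:flip}
Let $\alpha$ be an automorphism of a group $L$ such that $\langle\alpha\rangle$ acts smoothly on $\LO(L)$. If $\alpha$ fixes $P\in\LO(L)$, then it preserves every $P$-convex subgroup.
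\end{lemma}

\begin{proof}
Otherwise $\alpha$ moves some jump $j$. Since $\alpha$ preserves the order of the jumps, the jumps $\alpha^n(j)$ are distinct. For $T\subseteq\ZZ$, obtain $P_T$ from $P$ by reversing the signs of all elements whose jump is $\alpha^n(j)$ for some $n\in T$.

This is a positive cone. Indeed, a product of two elements with different jumps has the jump and the $P$-sign of the factor with the higher jump, while a product of two elements with the same jump and $P$-sign has that jump and $P$-sign. The map $T\mapsto P_T$ is a continuous injection with $\alpha(P_T)=P_{T+1}$. This is impossible, since the shift on $2^\ZZ$ has a nondiscrete orbit.
\end{proof}

The configuration below is a form of the crossings used by Navas \cite{Nav} to detect non-Conradian orderings. Clay \cite{Cla} and Navas \cite{Nav} showed that orderings with trivial Conradian soul have nondiscrete orbits. Here we make no assumption on the soul.

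\begin{lemma}\label{lem:crossing}
Let a left-orderable group $G$ act on a linearly ordered set $\Omega$, preserving the order. Suppose there are a nonempty $J\subseteq\Omega$ and $a,b,c\in G$ such that $aJ,bJ,cJ\subseteq J$ and $aJ<bJ<cJ$. Then $G$ is not tame.
\end{lemma}

\begin{proof}
For $x\in\Omega$, let $K_x$ be the set of cones containing $\{g: gx>x\}$. It is nonempty, since we may order the stabilizer of $x$ arbitrarily, and $g\cdot K_x=K_{gx}$. Let $K$ be the closure of $\bigcup_{x\in J}K_x$. Then $a\cdot K$ and $c\cdot K$ lie in $K$. We have $bx>x$ for $x\in aJ$ and $bx<x$ for $x\in cJ$. So every cone in $a\cdot K$ contains $b$, and no cone in $c\cdot K$ does.

It follows that the nonempty compact sets
\[
K(\omega)=\bigcap_{n}\omega_0\cdots\omega_n\cdot K,\qquad \omega\in\{a,c\}^\NN,
\]
are pairwise disjoint. Choose a nonempty closed shift-invariant $M\subseteq\{a,c\}^\NN$ without periodic points. The set $Z=\bigcup_{\omega\in M}K(\omega)$ is compact. Setting $\sigma(P)=\omega_0^{-1}\cdot P$ for $P\in K(\omega)$ defines a continuous map $\sigma\colon Z\to Z$ that covers the shift. By Birkhoff's recurrence theorem, $\sigma$ has a recurrent point $P$. This point is not periodic, and all $\sigma^n(P)$ are conjugate to $P$. So its $G$-orbit is not discrete.
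\end{proof}

\begin{corollary}\label{cor:conrad}
Every left-ordering of a tame group is Conradian.
\end{corollary}

\begin{proof}
Suppose that $f,g>1$ and $fg^n\leq g$ for all $n\geq1$. Let $J=\bigcup_{n\geq1}[1,g^n)$. Then $fJ\subseteq[1,g)$, so $gfJ\subseteq[g,g^2)$ and $g^2fJ\subseteq[g^2,g^3)$. Apply Lemma~\ref{lem:crossing} to the action by left multiplication.
\end{proof}

We write abelian sections additively. For an injective homomorphism $\varphi\colon V\to\RR$, let $P_\varphi=\{v:\varphi(v)>0\}$. These are the Archimedean orderings of $V$, and $P_\varphi$ determines $\varphi$ up to a positive scalar. An automorphism of a vector space is \emph{locally finite} if every vector lies in a finite-dimensional invariant subspace. The argument for (ii) below is the one behind the nonsmooth example of \cite{Mol}.

\begin{lemma}\label{lem:linear}
Let $V$ be an abelian section of a tame group, with normalizer $N$.
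\begin{enumerate}
\item Every $g\in N$ is locally finite on $V\otimes\QQ$.
\item Let $a\in V$ and $g_1,g_2\in N$, and put $z_i=g_ia-a$. If $z_1$ and $z_2$ are fixed by both $g_1$ and $g_2$, then they are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
The isolator in $V$ of any subgroup is again a section, so Lemma~\ref{lem:section} applies to it.

(i) Otherwise there is $a\in V$ such that the elements $g^na$, $n\in\ZZ$, are independent. Let $W$ be the isolator of their span. Order $W$ by the sign of the nonzero coefficient with the largest $n$. This ordering is $g$-invariant but its nontrivial proper convex subgroups are not, contrary to Lemma~\ref{lem:flip}.

(ii) Suppose that $z_1,z_2$ are independent. No nonzero multiple of $a$ is fixed by $g_1$, so $a,z_1,z_2$ are independent. Let $W$ be the isolator of their span, which is invariant under $g_1$ and $g_2$. Define $\varphi\colon W\to\RR$ by $\varphi(z_1)=1$, $\varphi(z_2)=\sqrt2$ and $\varphi(a)=\sqrt3$. For $g=g_1^mg_2^n$, the map $\varphi\circ g$ agrees with $\varphi$ on $z_1,z_2$ and sends $a$ to $\sqrt3+m+n\sqrt2$. Letting $m+n\sqrt2$ tend to $0$ through nonzero values shows that the orbit of $P_\varphi$ is not discrete.
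\end{proof}

\section{Smoothness for bi-orderable groups}

In this section we show that tame bi-orderable groups are locally nilpotent and have derived length at most three.

\begin{lemma}\label{lem:central}
In any bi-ordering of a tame group $G$, all convex subgroups are normal, and $[G,D]\subseteq C$ for every jump $C<D$.
\end{lemma}

\begin{proof}
Normality follows from Lemma~\ref{lem:flip}. Regard $D/C$ as a subgroup of $\RR$. Each $g\in G$ acts on it as multiplication by some $\lambda>0$. If $\lambda\neq1$ for some $g$, then after passing to a power of $g$ we may assume $\lambda<1/3$.

Let $G$ act by conjugation on the bi-ordered group $\Omega=G/C$. Identify the coset $(D/C)g\subseteq\Omega$ with $D/C$ by $ug\mapsto u$, which preserves the order. On this coset $g$ acts by $u\mapsto\lambda u$, and an element $v\in D$ with image $t>0$ in $D/C$ acts by $u\mapsto u+\tau$, where $\tau=(1-\lambda)t$. Thus $v^{-1}gv$, $g$ and $vgv^{-1}$ act as contractions of ratio $\lambda$ with centers $-\tau$, $0$ and $\tau$. They satisfy the hypotheses of Lemma~\ref{lem:crossing} with $J=\{u\in D/C:|u|\leq\tau\}$, a contradiction.
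\end{proof}

For any group $G$, let $G_k$ be the isolator of $\gamma_k(G)$, and put $L_k(G)=(G_k/G_{k+1})\otimes\QQ$. Recall that $G/G_k$ is torsion-free nilpotent and that $[G_i,G_j]\subseteq G_{i+j}$. Commutators induce a Lie bracket with $L_{k+1}(G)=[L_1(G),L_k(G)]$, and $\dim L_k(G)$ is the rank of $\gamma_k(G)/\gamma_{k+1}(G)$.

\begin{lemma}\label{lem:thin}
If $G$ is tame, then $\dim L_k(G)\leq1$ for all $k\geq2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:section} we may assume $G_{k+1}=1$, so that $G_k$ is central. For $a\in G_{k-1}$, the isolator of $\langle a\rangle G_k$ is a normal abelian section, and every $[g,a]$ is central. By Lemma~\ref{lem:linear}(ii), any two such commutators are dependent. Hence $\dim[L_1(G),\xi]\leq1$ for each $\xi\in L_{k-1}(G)$. This reduces the lemma, by induction, to the case $k=2$.

Suppose that $\xi,\eta,\xi',\eta'\in L_1(G)$ are such that $z=[\xi,\eta]$ and $z'=[\xi',\eta']$ are independent. The bracket of either of $\xi,\eta$ with either of $\xi',\eta'$ lies in $\QQ z\cap\QQ z'=0$. So $[\xi+\xi',\eta]=z$ and $[\xi+\xi',\eta']=z'$, a contradiction.
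\end{proof}

\begin{lemma}\label{lem:resnil}
If $G$ is tame and $\bigcap_kG_k=1$, then $G$ is nilpotent and $G''$ is central.
\end{lemma}

\begin{proof}
Write $L_k=L_k(G)$. If $L_k=0$ for some $k$, then $L_j=0$ for all $j\geq k$, so $G_k=1$. Let $K=G_2$, which is tame.

Suppose first that $K$ is nonabelian, and let $m\geq 4$ be maximal with $K_2\subseteq G_m$. Then $K_3\subseteq G_{m+2}$. By Lemma~\ref{lem:thin} applied to $K$, the image of $K_2$ in $G_m/G_{m+2}$ has rank at most one. Pick $w\in K_2\setminus G_{m+1}$, so that $w$ spans $L_m$. If $L_{m+1}\neq0$, then $[g,w]\in G_{m+1}\setminus G_{m+2}$ for some $g$. As $K_2$ is normal in $G$, the elements $w$ and $[g,w]$ both lie in $K_2$, and they are independent modulo $G_{m+2}$. This is a contradiction. Hence $G_{m+1}=1$, and $G''\subseteq K_2\subseteq G_m$ is central.

Now suppose that $K$ is abelian and $G$ is not nilpotent. Then $\dim L_k=1$ for all $k\geq2$. The endomorphisms $\delta_g=g-1$ of $K$ commute, because $G/K$ is abelian. They induce maps $L_k\to L_{k+1}$, and for each $k\geq 2$ some $\delta_g$ is nonzero on $L_k$. Choose $g$ with $\delta_g$ nonzero on $L_2$. If $\delta_g$ is nonzero on $L_k$ and $\delta_h$ is nonzero on $L_{k+1}$, then $\delta_g\delta_h=\delta_h\delta_g$ is nonzero on $L_k$, so $\delta_g$ is nonzero on $L_{k+1}$. By induction, $\delta_g$ is nonzero on every $L_k$ with $k\geq2$. For $a\in G_2\setminus G_3$ the elements $\delta_g^na$, $n\geq0$, are therefore independent, contrary to Lemma~\ref{lem:linear}(i).
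\end{proof}

Call a subset of $G$ \emph{dense} if it lies in no proper relatively convex subgroup. The image of a dense set in a left-orderable quotient is dense.

\begin{lemma}\label{lem:dense}
Let $G$ be tame and bi-orderable, and let $S\subseteq G$ be finite and dense. If $H=\langle S\rangle$ is nilpotent, then so is $G$.
\end{lemma}

\begin{proof}
Centralizers are relatively convex, so an element commuting with $S$ is central. We first check that $G/Z(G)$ is bi-orderable. (This is a special case of a theorem of Kopytov; see \cite{BR}.)

Fix a bi-ordering of $G$ and write $S=\{s_1,\dots,s_r\}$. For $g\notin Z(G)$, let $C<D$ be the highest jump of a nontrivial commutator $[g,s_i]$. The image of $g$ in $G/D$ commutes with the image of $S$, so it is central. Thus $C<D$ is the highest jump of any $[g,x]$ with $x\in G$. By Lemma~\ref{lem:central}, $\tau_g(x)=[g,x]C$ defines a homomorphism $\tau_g\colon G\to D/C$. Declare $gZ(G)$ positive if the first nonzero term of $\tau_g(s_1),\dots,\tau_g(s_r)$ is positive. Conjugating $g$ changes neither the jump nor $\tau_g$. Also $[gg',x]\equiv[g,x][g',x]$ modulo $C$ whenever $[g',G]\subseteq D$. So we have defined a conjugation-invariant positive cone.

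Now induct on the class $c$ of $H$. If $c=0$, then $G=1$. Otherwise $\gamma_c(H)\subseteq Z(G)$. The group $G/Z(G)$ is tame and bi-orderable, and the image of $H$ in it has smaller class. Hence $G/Z(G)$ is nilpotent.
\end{proof}

\begin{proposition}\label{prop:bo}
If $G$ is tame and bi-orderable, then $G$ is locally nilpotent and $G''$ is central.
\end{proposition}

\begin{proof}
Every finite set $S$ is dense in the smallest relatively convex subgroup containing it, and that subgroup is tame and bi-orderable. So we may assume that $S$ is dense in $G$. By Lemmas~\ref{lem:resnil} and~\ref{lem:dense}, it suffices to show that $H=\langle S\rangle$ is nilpotent.

By Lemma~\ref{lem:resnil}, the section $G/\bigcap_kG_k$ is nilpotent. So $G_n=\bigcap_kG_k$ for some $n$. Let $R$ be the finite set of left-normed commutators of weight $n$ in the elements of $S$. It normally generates $\gamma_n(H)$ in $H$.

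Suppose $R\neq\{1\}$. Fix a bi-ordering of $G$, and let $C<D$ be the highest jump of a nontrivial element of $R$. By Lemma~\ref{lem:central}, $\gamma_n(H)\subseteq D$ and $\gamma_{n+1}(H)\subseteq C$. Then $G/C$ is nilpotent by Lemma~\ref{lem:dense}. It is also torsion-free, so $C$ contains some $G_k$. This gives $R\subseteq G_n\subseteq C$, contrary to the choice of the jump. Hence $\gamma_n(H)=1$.
\end{proof}

\section{Solvability of tame groups}

To pass from bi-orderable groups to the general case, we induct on the size of a finite orbit.

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $G$ be tame. In view of Corollary~\ref{cor:conrad}, we need only find a finite subnormal series with torsion-free abelian factors. If $G$ is bi-orderable, the isolators of the derived subgroups form such a series, by Proposition~\ref{prop:bo}.

In general, $\LO(G)$ contains a finite orbit $O=G\cdot P$, and we induct on $|O|$. The case $|O|=1$ is the bi-orderable one, so assume $|O|>1$. Let $\Delta$ be the set of elements that lie in some but not all of the cones in $O$. It is nonempty and invariant under conjugation. Let $K$ be the smallest $P$-convex subgroup containing $\Delta$.

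All cones in $O$ agree outside $K$, so $K$ is convex for each of them. Since $gKg^{-1}$ is the smallest $(g\cdot P)$-convex subgroup containing $\Delta$, we get $gKg^{-1}\subseteq K$ for all $g$. Thus $K$ is normal, and $P\setminus K$ defines a bi-ordering of $G/K$. The tame group $G/K$ therefore has a series of the required kind. It remains to find one for $K$.

Let $C$ be any $P$-convex subgroup. The cones in $C\cdot P$ agree outside $C$, which has two consequences. If $C\cdot P=O$, then $C\supseteq K$. If $C\cdot P\neq O$, then $P\cap C$ has an orbit of size less than $|O|$ in $\LO(C)$, so the inductive hypothesis applies to the tame group $C$.

We may thus assume $K\cdot P=O$. Choose a finite $F\subseteq K$ with $F\cdot P=O$. No proper convex subgroup of $K$ contains $F$, so the union $C$ of these subgroups is proper, and $C<K$ is a jump. As $P$ is Conradian, $C$ is normal in $K$ and $K/C$ is torsion-free abelian. Finally $C\cdot P\neq O$, so the inductive hypothesis applies to $C$.
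\end{proof}

\begin{example}\label{ex:length}
Let $Q_0=\ZZ$ and $Q_{n+1}=(Q_n\times Q_n)\rtimes\ZZ$, where the generator swaps the factors. Each $Q_n$ is left-orderable and virtually abelian, hence tame by \cite[Section~4]{CC23}. It maps onto the $n$-fold iterated wreath product of $\ZZ/2\ZZ$, which has derived length $n$. So tame groups have unbounded derived length.
\end{example}

\begin{proposition}\label{prop:rank}
A finitely generated tame group $G$ has finite Hirsch length, and has a subgroup of finite index whose commutator subgroup is nilpotent.
\end{proposition}

\begin{proof}
Let $G^{[0]}=G$, and let $G^{[i+1]}$ be the smallest normal subgroup of $G^{[i]}$ with torsion-free abelian quotient. By Theorem~\ref{thm:solvable} this series reaches $1$, and we induct on its length. Let $V$ be its last nontrivial term. Both $V$ and $G/V$ are sections, and the proposition holds for $G/V$.

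By Lemma~\ref{lem:section} and Proposition~\ref{prop:dst}, some subgroup $H$ of finite index in $G$ fixes a cone $P\in\LO(V)$. Shrinking $H$, we may assume that $N=H'$ has nilpotent image in $G/V$. By Lemma~\ref{lem:flip}, $H$ preserves all $P$-convex subgroups of $V$. It acts on each jump by scalars, so $N$ acts trivially on each jump.

For $g\in N$ and $a\in V$, the nonzero terms of the sequence $(g-1)^na$ have strictly decreasing jumps, so they are independent. By Lemma~\ref{lem:linear}(i), the sequence is eventually zero. As $N/(N\cap V)$ is nilpotent, $N$ is an Engel group. Solvable Engel groups are locally nilpotent \cite{Gru}, so $N$ has a rational Mal'cev Lie algebra $\mathfrak n$.

The subspace $(N\cap V)\otimes\QQ$ of $\mathfrak n$ is $H$-invariant. It has finite codimension, because $G/V$ has finite Hirsch length. Every element of $H$ is locally finite on this subspace by Lemma~\ref{lem:linear}(i), and hence on $\mathfrak n$.

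Let $t_1,\dots,t_r$ generate $H$. The Reidemeister--Schreier method shows that $N$ is generated by the elements
\[
m[t_i,t_j]m^{-1},\qquad m=t_1^{e_1}\cdots t_r^{e_r},\quad e_1,\dots,e_r\in\ZZ
\]
(see \cite{Tom}). Applying local finiteness to $t_r,\dots,t_1$ in turn, we see that the logarithms of these elements span a finite-dimensional subspace. This subspace generates the locally nilpotent Lie algebra $\mathfrak n$, so $\mathfrak n$ is finite-dimensional. Thus $N$ is nilpotent of finite Hirsch length, and $H/N$ is finitely generated and abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
The conditions are necessary by Theorem~\ref{thm:solvable}, Proposition~\ref{prop:rank} and Lemma~\ref{lem:section}.

Conversely, assume (i)--(iii), and write $h$ for Hirsch length. If $C<D$ are distinct relatively convex subgroups, then some left-ordering makes both convex and has a jump between them. By (ii), $h(C)<h(D)$. It follows that every left-ordering has finitely many convex subgroups. It also follows that a relatively convex subgroup $D$ is the smallest one containing $S$, for any finite $S\subseteq D$ with $h(\langle S\rangle)=h(D)$. So there are only countably many relatively convex subgroups.

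Hence $\LO(G)$ is a countable union of Borel sets, each consisting of the cones with a given chain $1=C_0<\dots<C_r=G$ of convex subgroups. It suffices to prove that $\Elo(G)$ is smooth on each of these sets. Such a set is the product over $i$ of the spaces of Archimedean orderings of $C_i/C_{i-1}$. These spaces are Polish, being $G_\delta$ subsets of $\LO(C_i/C_{i-1})$. An element that conjugates one cone in the set to another normalizes every $C_i$. So the restriction of $\Elo(G)$ is contained in the product of the orbit relations in (iii), and these are smooth by Proposition~\ref{prop:dst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bo}]
Suppose that $G$ is tame. It is nilpotent by Proposition~\ref{prop:bo}. Let $H\leq G$, and let $\widetilde H$ be its isolator. The isolators of the subgroups $H\gamma_k(G)$ form a subnormal series from $G$ to $\widetilde H$ with torsion-free abelian factors. So $\widetilde H$ is relatively convex, hence tame. As $H$ and $\widetilde H$ have the same Mal'cev Lie algebra, Lemma~\ref{lem:thin} gives the rank condition.

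Conversely, suppose that $G$ is nilpotent and satisfies the rank condition. All its left-orderings are Conradian \cite{Ault}, so we need only verify Theorem~\ref{thm:fg}(iii). Let $V=D/C$ be an abelian section with normalizer $N$. Since $G$ is finitely generated and nilpotent, $V$ has a basis $a_1,\dots,a_d$ with $ga_i-a_i\in\langle a_1,\dots,a_{i-1}\rangle$ for all $g\in N$. Let $N_i\leq N$ be the pointwise stabilizer of $a_1,\dots,a_{i-1}$. Then $g\mapsto ga_i-a_i$ is a homomorphism $N_i\to V$. We claim that its image is cyclic.

Otherwise there are $g_1,g_2\in N_i$ with independent images $z_1,z_2$. Let $H$ be the subgroup of $N/C$ generated by $a_i$ and the images of $g_1,g_2$. Then $z_1,z_2$ are central elements of $H$ that lie in $H'$. The rank condition passes to quotients, so $\dim L_j(H)\leq1$ for $j\geq2$. A central element of $H_j\setminus H_{j+1}$ with $j\geq2$ spans $L_j(H)$, and so forces $L_{j+1}(H)=0$. Therefore $z_1,z_2\in H_k$, where $k$ is maximal with $L_k(H)\neq0$. But $H_k$ has Hirsch length one, a contradiction.

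Now suppose that $P_{\varphi\circ g_n}\to P_\varphi$, where $\varphi\colon V\to\RR$ is injective and each $g_n\in N$ acts nontrivially on $V$. All $\varphi\circ g_n$ agree with $\varphi$ at $a_1$, so $\varphi\circ g_n\to\varphi$ pointwise. After passing to a subsequence, there is $i$ such that every $g_n$ lies in $N_i$ and moves $a_i$. Then the numbers $\varphi(g_na_i-a_i)$ are nonzero, lie in a cyclic subgroup of $\RR$, and tend to $0$. This is impossible, so the orbits are discrete.
\end{proof}

\section{Universality from relatively convex subgroups}

We follow the wreath product construction of \cite[Section~4]{CC22}, with one change. Information is stored in the isomorphism types of the jumps, instead of in their signs. These types are unchanged by conjugation in any ambient group.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $D$ be the given subgroup. Replacing it by the preimage of $[\FF_2,\FF_2]$, we may assume that $D$ maps onto $\FF_\infty$. So there is a surjection
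\[
\pi\colon D\to B\rtimes\FF_2,\qquad\text{where } B=\bigoplus_{\gamma\in\FF_2}\ZZ^2
\]
and $\FF_2$ permutes the summands by left translation. Let $N=\ker\pi$ and $M=\pi^{-1}(B)$. Fix a cone $P_0$ of $G$ for which $D$ is convex, the cone $P_1$ of a bi-ordering of $D$, and a bi-ordering $\prec$ of $\FF_2=D/M$. For $R\in\LO(B)$, the set
\[
\widehat R=(P_0\setminus D)\cup\{d\in D: dM\succ1\}\cup\pi^{-1}(R)\cup(P_1\cap N)
\]
is a cone of $G$ for which $N$ and $M$ are convex. If $\pi(d)=h\in\FF_2$, then $d\cdot\widehat R=\widehat{h\cdot R}$.

For $P\in\LO(G)$, let $\mathcal J(P)$ be the set of isomorphism types of the ordered groups $C_2/C_1$, where $C_1<C_2$ ranges over the jumps of $P$ with $C_1$ normal in $C_2$. This set depends only on the orbit of $P$. The jumps of $\widehat R$ below $N$ or above $M$ contribute a countable set $\mathcal J_0$ that does not depend on $R$.

Choose a perfect set of algebraically independent real numbers \cite[Section~19]{Kec}. For $t$ in this set, the ordered groups $\ZZ+t\ZZ$ are pairwise nonisomorphic, since an isomorphism between $\ZZ+t\ZZ$ and $\ZZ+t'\ZZ$ forces $t'\in\QQ(t)$. Discard the countably many $t$ whose type lies in $\mathcal J_0$, and let $\theta$ be a Borel injection of $2^{\FF_2}$ into what remains.

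For $x\in2^{\FF_2}$, define $R_x\in\LO(B)$ as follows. Given $b\neq0$, let $\gamma$ be the $\prec$-largest element of its support, and write $b(\gamma)=(m,n)$. Put $b\in R_x$ if $m+n\theta(\gamma^{-1}x)>0$. Then $h\cdot R_x=R_{hx}$ for $h\in\FF_2$. So the Borel map $x\mapsto\widehat{R_x}$ sends shift-equivalent points to conjugate cones.

On the other hand, $\mathcal J(\widehat{R_x})$ consists of $\mathcal J_0$ together with the types of $\ZZ+\theta(\gamma^{-1}x)\ZZ$ for $\gamma\in\FF_2$. If $\widehat{R_y}$ is conjugate to $\widehat{R_x}$, then the type of $\ZZ+\theta(y)\ZZ$ belongs to this set but not to $\mathcal J_0$. Hence $y=\gamma^{-1}x$ for some $\gamma$. We have reduced the shift relation on $2^{\FF_2}$, which is universal \cite[Proposition~1.8]{DJK}, to $\Elo(G)$.
\end{proof}

\begin{corollary}
The relation $\Elo(G)$ is universal if $G$ is:
\begin{enumerate}
\item an extension of a left-orderable group by a normal nonabelian free subgroup, such as the group of a nontrivial fibered knot;
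\item a Baumslag--Solitar group $\mathrm{BS}(m,n)$ with $|m|,|n|\geq2$;
\item a braid group $B_n$ with $n\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the normal subgroup is relatively convex. For (ii), the kernel of the natural map to the left-orderable group $\QQ\rtimes_{n/m}\ZZ$ acts freely on the Bass--Serre tree, so it is free. It is nonabelian because $G$ is not solvable, and (i) applies. For (iii), a copy of $B_3$ is convex in the Dehornoy ordering of $B_n$, and $[B_3,B_3]\cong\FF_2$ is normal in $B_3$ with quotient $\ZZ$; see \cite{DDRW}.
\end{proof}

Case (i) also recovers the theorem of \cite{CC23} on free products, by considering the kernel of $A*B\to A\times B$.

\section{Intermediate examples}

Both of our constructions use an abelian normal subgroup to prevent elements of the quotient from fixing any cone. We need the following facts from \cite[Sections~1 and~3]{JKL}. Hyperfiniteness passes to subrelations and downward under $\leq_B$. A free probability-measure-preserving action of a nonamenable group is not hyperfinite. A free Borel action of a free group is treeable, and a treeable relation is not universal.

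Let $\Gamma$ be the group generated by the quaternions $u=1+2\mathbf i$ and $v=1+2\mathbf j$. Let $A$ be the additive group of the ring generated by $u^{\pm1},v^{\pm1}$, which has rank four. The group $\Gamma$ acts on $A$ by left multiplication, and $A\rtimes\Gamma$ is generated by $u$, $v$ and $1\in A$. The freeness in the next lemma is classical.

\begin{lemma}\label{lem:quat}
The group $\Gamma$ is free on $u,v$. Every $\gamma\in\Gamma\setminus\{1\}$ is a root of a nonzero polynomial with nonnegative integer coefficients.
\end{lemma}

\begin{proof}
Modulo $5$, the quaternions with integer coordinates form the ring of $2\times2$ matrices over $\ZZ/5\ZZ$. The elements $u,\bar u,v,\bar v$ have norm $5$ and become matrices of rank one. A product $xy$ of two of them vanishes modulo $5$ only when $y=\bar x$. Up to a power of $5$, a nonempty reduced word in $u,v$ is a product of these elements with no such adjacent pair. That product has rank one modulo $5$, so it is not real.

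Thus $\Gamma$ is free, and each $\gamma\neq1$ is a nonreal element of an imaginary quadratic field. The convex hull of the powers $\gamma^k$, $k\geq0$, then contains $0$. As these powers lie in a two-dimensional rational vector space, the coefficients of the convex combination may be taken rational.
\end{proof}

\begin{proposition}\label{prop:treeable}
For $G=A\rtimes\Gamma$, the relation $\Elo(G)$ is treeable and not hyperfinite.
\end{proposition}

\begin{proof}
We first show that $A$ is convex in every left-ordering of $G$. Let $I$ be its convex hull. Since $A$ has finite rank, there is a positive $a\in A$ whose powers are unbounded in $A$ in both directions. Each $x\in I$ satisfies $a^m\leq x<a^{m+1}$ for some $m$. Hence $ax>x$, that is, $x^{-1}ax>1$.

Next, $I$ is closed under multiplication. Indeed, for $x\in I$ the set $xI$ is the convex hull of $xA=Ax$, and $Ax\subseteq I$. So if $g\in I$, then all the conjugates $g^{-k}ag^k$ with $k\geq0$ are positive. If $g\notin A$, Lemma~\ref{lem:quat} shows that some nonempty product of these conjugates is trivial. This is impossible, so $I=A$.

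Since $A$ is abelian and always convex, it acts trivially on $\LO(G)$. The group $\Gamma$ acts freely: if $\gamma\neq1$ fixed $P$ and $a\in P\cap A$, then all $\gamma^ka$ would lie in $P$, again contradicting Lemma~\ref{lem:quat}. Thus $\Elo(G)$ comes from a free action of $\FF_2$, and is treeable.

Fix a bi-ordering of $\Gamma$. For almost every unit quaternion $w$, the Euclidean inner product with $w$ is injective on $A$. The resulting Archimedean ordering of $A$ and the bi-ordering of $\Gamma$ define a lexicographic cone $P_w\in\LO(G)$, and $\gamma\cdot P_w=P_{\gamma w/|\gamma|}$. The image of Haar measure is therefore a $\Gamma$-invariant probability measure on $\LO(G)$. So $\Elo(G)$ is not hyperfinite.
\end{proof}

This group retracts onto $\FF_2$, so neither relative convexity nor bi-orderability can be dropped from Theorem~\ref{thm:universal}.

To obtain many examples we use cocycle superrigidity, in the manner of Thomas \cite{Tho}. The following is a special case of \cite[Corollary~1.2]{Pop}.

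\begin{theorem}[Popa]\label{thm:popa}
Let $\Lambda=H\times H'$ be countable, with $H$ nonamenable. Suppose that $\Lambda$ acts on a countable set $I$ so that the $H'$-orbits are infinite and the stabilizers in $H$ are amenable. Then every measurable cocycle from the action of $\Lambda$ on $[0,1]^I$ to a countable group is cohomologous to a homomorphism.
\end{theorem}

For a nonempty set $S$ of primes, put
\[
\Lambda_S=\FF_2\times\Bigl(\ZZ*\bigoplus_{p\in S}\ZZ[1/p]\Bigr).
\]
This group is bi-orderable, since free products of bi-orderable groups are \cite{BR}. Its nontrivial normal subgroups are nonamenable, because this is true of both factors. It has a nontrivial element with $p^k$-th roots for all $k$ if and only if $p\in S$. So $\Lambda_S$ embeds in $\Lambda_T$ only if $S\subseteq T$.

Let $I_S$ be the disjoint union of the coset spaces $\Lambda_S/\langle\gamma^2\rangle$ over all $\gamma\neq1$. Let $A_S$ be the free abelian group on $I_S$, and put $W_S=A_S\rtimes\Lambda_S$. This group is left-orderable.

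\begin{proposition}\label{prop:incomparable}
If $\Elo(W_S)\leq_B\Elo(W_T)$, then $S\subseteq T$.
\end{proposition}

\begin{proof}
Each $\gamma\in\Lambda_T\setminus\{1\}$ exchanges the two cosets $\langle\gamma^2\rangle$ and $\gamma\langle\gamma^2\rangle$. So every element of $A_T\gamma$ conjugates their difference in $A_T$ to its inverse. Consequently the stabilizer of every cone of $W_T$ is contained in $A_T$.

Let $X\subseteq[0,1]^{I_S}$ be the set of points whose coordinates are linearly independent over $\QQ$ and have supremum $1$. It is an invariant conull Borel set, on which $\Lambda_S$ acts freely. Each $x\in X$ defines an injective homomorphism $A_S\to\RR$. Together with a fixed bi-ordering of $\Lambda_S$, this gives a lexicographic cone of $W_S$. The resulting map $X\to\LO(W_S)$ is Borel, injective and $\Lambda_S$-equivariant, and $A_S$ fixes its image pointwise. By hypothesis, there is thus a Borel reduction $f\colon X\to\LO(W_T)$ of the orbit relation of $\Lambda_S$ to $\Elo(W_T)$.

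For $\gamma\in\Lambda_S$ and $x\in X$, the first paragraph gives a unique $\alpha(\gamma,x)\in\Lambda_T$ with
\[
f(\gamma x)\in A_T\,\alpha(\gamma,x)\cdot f(x),
\]
and $\alpha$ is a Borel cocycle. The stabilizers of points of $I_S$ are cyclic, so Theorem~\ref{thm:popa} applies. It gives a Borel map $b\colon X\to\Lambda_T$ and a homomorphism $\delta\colon\Lambda_S\to\Lambda_T$ such that $b(\gamma x)\alpha(\gamma,x)b(x)^{-1}=\delta(\gamma)$ on an invariant conull Borel set $X_0$. Put $f'(x)=b(x)\cdot f(x)$. For $\gamma\in\ker\delta$ and $x\in X_0$, we have $f'(\gamma x)\in A_T\cdot f'(x)$.

Borel actions of countable abelian groups are hyperfinite \cite{GJ}. Since $f'$ is countable-to-one, the pullback under $f'$ of the orbit relation of $A_T$ is a hyperfinite relation on $X_0$. It contains the orbit relation of $\ker\delta$, which acts freely and preserves the measure. So $\ker\delta$ is amenable, hence trivial. Thus $\Lambda_S$ embeds in $\Lambda_T$, and $S\subseteq T$.
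\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
The first statement follows from Proposition~\ref{prop:treeable}. For the second, let $S$ range over continuum many sets of primes, none of which contains another. The relations $\Elo(W_S)$ are pairwise incomparable by Proposition~\ref{prop:incomparable}. None of them is universal or hyperfinite, since such a relation is comparable with every countable Borel equivalence relation \cite[Section~1]{JKL}.
\end{proof}

The criterion in Theorem~\ref{thm:fg} is limited to finitely generated groups. Beyond that class, we have not proved a converse to the necessary conditions in Theorem~\ref{thm:solvable} and Lemma~\ref{lem:section}.

\begin{problem}
Characterize the tame groups among the solvable groups that are not finitely generated.
\end{problem}

\end{document}
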